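\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\zz{{\mathbb Z}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\aa{{\mathbb A}}
\def\Osh{{\mathcal O}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\dv{\operatorname{div}}
\def\dlog{\operatorname{dlog}}

\begin{document}
\title[Calabi-Yau fibres of Laurent polynomials]{Calabi-Yau fibres of Laurent polynomials\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Laurent polynomial whose Newton polytope lies in the anticanonical polytope of a projective toric variety. We prove that all but finitely many fibres of $f$ compactify to Calabi-Yau varieties with canonical singularities if and only if the origin is interior to the Newton polytope. The coefficients of $f$ and the characteristic of the ground field are arbitrary. We also prove a version for complete intersections. It shows that the duality between irreducible good pairs relates families of Calabi-Yau varieties in every codimension and every characteristic, with no quasismoothness or nefness assumption.
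\end{abstract}

\maketitle

\section*{Introduction}

Many Calabi-Yau varieties are compactifications of subvarieties of a torus, and can be recognized from Newton polytopes. Batyrev \cite{Ba94} showed this for nondegenerate hypersurfaces with reflexive Newton polytope, and Batyrev and Borisov \cite{BB} for complete intersections given by nef partitions. Artebani, Comparin and Guilbot went beyond the reflexive case. By \cite[Theorem 1]{ACG}, if $X$ is a complex $\qq$-Fano toric variety with canonical singularities and $\Delta$ is a canonical polytope inside its anticanonical polytope, then an anticanonical hypersurface with Newton polytope $\Delta$ and general coefficients is Calabi-Yau. Later Batyrev \cite{Ba17,Ba23} proved that a nondegenerate complex hypersurface is birational to a Calabi-Yau variety exactly when the Fine interior of its Newton polytope is a single lattice point. In higher codimension, the recent paper \cite{ACG26} treats irreducible good pairs of generalized nef partitions, assuming that the complete intersection is quasismooth.

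All these results concern nondegenerate equations, which a toric morphism suffices to resolve. This leaves out the Laurent polynomials with special coefficients that occur as Landau-Ginzburg models. It also leaves out whole families in positive characteristic, where even the general hypersurface with a given canonical Newton polytope can be singular inside the torus (Example \ref{octa}). Our aim is to remove the nondegeneracy assumption. It turns out that only one coefficient, the constant term, has to be general.

We work over an algebraically closed field $k$ of characteristic $p\geq 0$. A \emph{Calabi-Yau variety} is a normal projective variety $Y$ with canonical singularities, trivial canonical sheaf, and $H^q(Y,\Osh_Y)=0$ for $0<q<\dim Y$. Let $X$ be any projective toric variety of dimension $d\geq 2$, with torus $T$, toric boundary $\partial X$ and anticanonical polytope $\Theta$.

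\begin{introthm}\label{hyp}
Let $f$ be a nonconstant Laurent polynomial whose Newton polytope is contained in $\Theta$. For $c\in k$, let $Y_c$ be the anticanonical divisor $\dv(f-c)+\partial X$. If the origin is an interior point of the Newton polytope of $f$, then for all but finitely many $c$ the divisor $Y_c$ is a Calabi-Yau variety, which is Frobenius split if $p>0$. Otherwise no $Y_c$ is a Calabi-Yau variety.
\end{introthm}

For complete intersections, fix a partition $\partial X=B_1+\dots+B_r$ into reduced divisors, with $n:=d-r\geq 1$. A \emph{family with free constant terms} is an irreducible closed subvariety $\F$ of a finite-dimensional space of $r$-tuples of Laurent polynomials which is stable under adding a constant to any entry. The smallest such families are the sets $\{(f_1-c_1,\dots,f_r-c_r):c\in k^r\}$ with the $f_i$ fixed. The tuples with prescribed supports containing the origin give another example. If $\F\subseteq\prod_iH^0(X,\Osh_X(B_i))$, then a member $(g_1,\dots,g_r)$ defines the scheme-theoretic intersection $Y$ of the divisors $Y_i=\dv(g_i)+B_i$.

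Let $\Delta_1,\dots,\Delta_r$ be the Newton polytopes of a general member. Put $\Delta_I=\sum_{i\in I}\Delta_i$ and $\Delta=\Delta_1+\dots+\Delta_r$. The tuple $(\Delta_i)$ is \emph{irreducible} if $\dim\Delta_I+\dim\Delta_{I^c}>d$ for every nonempty proper subset $I$ of $\{1,\dots,r\}$.

\begin{introthm}\label{ci}
Let $\F\subseteq\prod_iH^0(X,\Osh_X(B_i))$ be a family with free constant terms, and let $Y\subset X$ be defined by a general member.
\begin{enumerate}[i)]
\item Assume that the origin is an interior point of $\Delta$. Then $Y$ is either empty, or normal and Gorenstein of pure dimension $n$, with canonical singularities and trivial canonical sheaf, and Frobenius split if $p>0$. It is a Calabi-Yau variety if and only if $(\Delta_i)$ is irreducible.
\item Assume that $\dim\Delta_I\neq n+|I|$ for every proper subset $I$, as happens when all $\Delta_i$ have dimension $d$. If $Y$ is a Calabi-Yau variety of dimension $n$ meeting $T$, then the origin is an interior point of $\Delta$.
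\end{enumerate}
\end{introthm}

Here ``general'' always refers to a dense Zariski open subset, so the statements have content over $\overline{\mathbb F}_p$ as well. The case $r=1$ contains \cite[Theorem 1]{ACG} for the family of all hypersurfaces with Newton polytope $\Delta$. Over $\mathbb C$, that paper also allows general coefficients on a support which omits the origin. This variant is not covered here, and it is false in positive characteristic (Example \ref{dwork}). For $r\geq2$, the divisors $B_i$ need not be nef or $\qq$-Cartier, and the quasismoothness assumption of \cite{ACG26} disappears.

The main step is to show that the residue form on a general fibre has no pole on any birational model (Theorem \ref{res}). In characteristic zero this is a short argument with log discrepancies, for which we claim no originality; compactifications of this kind have been built for particular Landau-Ginzburg models, see \cite{Pr}. In positive characteristic neither generic smoothness nor resolution of singularities is available. We use instead an identity for the Cartier operator (Proposition \ref{identity}).

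The action of this operator on Laurent polynomials is classical, see \cite{BK,BV}. The idea of working over the perfect closure of the base and descending to a finite stage comes from Patakfalvi, Schwede and Zhang \cite{PSZ}, and splittings of the relative Frobenius are used in \cite{PZ} to obtain strongly $F$-regular fibres. Our varieties need not be strongly $F$-regular (Example \ref{nonFreg}), so we argue with valuations and the vertices of $\Delta$. The Koszul computation of cohomology follows Khovanskii \cite{Kh} and \cite{BB}.

Section \ref{background} fixes the notation and computes some toric cohomology groups. Section \ref{residue} deals with the residue form. In Section \ref{anti} we prove Theorems \ref{hyp} and \ref{ci} and give examples. Section \ref{duality} applies them to the duality between good pairs, and Section \ref{exceptional} comments on the exceptional fibres.

\section{Toric background}\label{background}

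\subsection{Toric varieties and polytopes}
Let $M$ and $N$ be dual lattices of rank $d$, and let $T=\operatorname{Spec}k[M]$. We write $x^m$ for the monomials, and $\Omega=\dlog x_1\wedge\dots\wedge\dlog x_d$ for the invariant volume form given by a basis of $M$. If $n_j$ are the primitive generators of the rays of $X$ and $D_j$ the corresponding divisors, then
\[
\partial X=\sum_jD_j=-\dv(\Omega),\qquad \Theta=\{m\in M_\rr:\langle m,n_j\rangle\geq-1\text{ for all }j\}.
\]
A $d$-dimensional lattice polytope is \emph{canonical} if the origin is its only interior lattice point. An interior lattice point of $\Theta$ is nonnegative on all the $n_j$, so it is zero. Thus a lattice polytope in $\Theta$ with the origin in its interior is canonical.

Let $\Delta_1,\dots,\Delta_r$ be lattice polytopes containing the origin, and put $[r]=\{1,\dots,r\}$ and $\Delta_\emptyset=\{0\}$. For $I\subseteq[r]$ and $v\in N_\rr$ set
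\[
\varphi_I(v)=-\min_{m\in\Delta_I}\langle m,v\rangle,\qquad \delta(I)=\dim\Delta_I-|I|.
\]
We abbreviate $\varphi_i=\varphi_{\{i\}}$ and $\varphi=\varphi_{[r]}$. These functions are convex and nonnegative, and $\varphi_I=\sum_{i\in I}\varphi_i$. If the origin is interior to $\Delta$, then $\varphi(v)\geq1$ for all nonzero $v\in N$.

Assume that $\Delta$ is canonical. We say that $I$ \emph{splits} if $\dim\Delta_I+\dim\Delta_{I^c}=d$. Then $\Delta$ is the product of $\Delta_I$ and $\Delta_{I^c}$, so the origin is the only lattice point in the relative interior of either factor. The tuple is irreducible when only $\emptyset$ and $[r]$ split.

Let $\ell^*(Q)$ be the number of lattice points in the relative interior of a polytope $Q$. If $H$ is a nef invariant divisor with polytope $Q$ on a smooth projective toric variety $\tilde X$, then
\begin{equation}\label{van}
h^q(\tilde X,\Osh(-H))=\begin{cases}\ell^*(Q)&\text{if }q=\dim Q,\\ 0&\text{otherwise.}\end{cases}
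\end{equation}
This is \cite[Theorem 9.2.7]{CLS}. Its combinatorial proof is valid over any field; see also \cite{Mu}. From now on $\tilde X$ denotes a smooth projective toric variety such that all $\varphi_i$ are linear on its cones. We write $E_v$ for the divisor of a primitive ray generator $v$. Then $H_I=\sum_v\varphi_I(v)E_v$ is nef with polytope $\Delta_I$, and we take $K_{\tilde X}=-\sum_vE_v$.

\subsection{Partitions of the boundary}
Let $\partial X=B_1+\dots+B_r$ be a partition and put $B_I=\sum_{i\in I}B_i$. Assume that $\Delta_i$ lies in the polytope of $B_i$ and that the origin is interior to $\Delta$. Then $\Delta\subseteq\Theta$, so $\Delta$ is canonical. Moreover $\varphi_i(n_j)$ is at most the coefficient of $D_j$ in $B_i$, while $\varphi(n_j)\geq1$. Hence
\begin{equation}\label{values}
\varphi_i(n_j)=1\ \text{ if }D_j\subseteq B_i,\qquad\varphi_i(n_j)=0\ \text{ otherwise.}
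\end{equation}

\begin{lemma}\label{coh}
Under these assumptions the following hold.
\begin{enumerate}[i)]
\item The space $H^q(X,\Osh_X(-B_I))$ has dimension one if $I$ splits and $q=\dim\Delta_I$. Otherwise it is zero.
\item Let $\pi:X'\to X$ be a projective toric birational morphism which adds no rays, and let $B_I'$ be the strict transform of $B_I$. Then $R\pi_*\Osh_{X'}(-B'_I)=\Osh_X(-B_I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\tilde X$ with a toric birational morphism $\rho:\tilde X\to X$. A monomial $x^m$ is a section of $\Osh_X(-B_I)$ on the chart $U_\sigma$ when $\langle m,n_j\rangle\geq\varphi_I(n_j)$ for all rays of $\sigma$. By convexity, this gives $\langle m,v\rangle\geq\varphi_I(v)$ for all $v\in\sigma$. So $\Osh_X(-B_I)\subseteq\rho_*\Osh(-H_I)$. Since $\varphi(v)\geq1$ we have $-H_I\leq K_{\tilde X}+H_{I^c}$, and by \eqref{values} the latter divisor pushes forward to $-B_I$. Therefore
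\[
\Osh_X(-B_I)=\rho_*\Osh(-H_I)=\rho_*\Osh(K_{\tilde X}+H_{I^c}).
\]
For every ample divisor $A$ on $X$, Serre duality and \eqref{van} show that $K_{\tilde X}+H_{I^c}+\rho^*A$ has no higher cohomology. Hence
\begin{equation}\label{push}
R\rho_*\Osh(K_{\tilde X}+H_{I^c})=\Osh_X(-B_I).
\end{equation}
Applying this to both $X$ and $X'$, with $\tilde X$ dominating $X'$, proves ii).

By \eqref{push} and Serre duality, $h^q(X,\Osh_X(-B_I))=h^{d-q}(\tilde X,\Osh(-H_{I^c}))$. This equals $\ell^*(\Delta_{I^c})$ if $d-q=\dim\Delta_{I^c}$, and vanishes otherwise. On the other hand, the identity of $\Osh_X(-B_I)$ factors through $R\rho_*\Osh(-H_I)$. So the group also vanishes unless $q=\dim\Delta_I$. This proves i).
\end{proof}

\section{The residue form}\label{residue}

This section involves no compactification. Let $\F$ be a family with free constant terms, and let $S\subset\F$ consist of the members whose constant terms are all $1$. Then $\F\cong S\times\aa^r$, and we write its members as $(f_1-c_1,\dots,f_r-c_r)$. The coefficients of $f_i$ lie in the domain $k[S]$, and its Newton polytope over $k(S)$ is $\Delta_i$, which contains the origin. Put
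\[
P=\prod_{i=1}^r(f_i-c_i),\qquad Z=\{f_1=c_1,\dots,f_r=c_r\}\subset T .
\]
The total space of the schemes $Z$ is $S\times T$, which is irreducible. So the general $Z$ is empty or of pure dimension $n$. Where $df_1\wedge\dots\wedge df_r\neq0$ it is smooth, and there the Poincar\'e residue of $\Omega/P$ is a regular $n$-form $\omega$.

A rational top form on a reduced scheme is \emph{everywhere regular} if it has no pole along any prime divisor on any normal birational model of any component. If $Y$ is normal and $\omega$ generates its canonical sheaf, then $Y$ has canonical singularities exactly when $\omega$ is everywhere regular.

\begin{theorem}\label{res}
Assume that $\Delta$ is canonical. Then, for a general member of $\F$, the scheme $Z$ is reduced and $\omega$ is everywhere regular.
\end{theorem}

We may assume that the general $Z$ is nonempty.

\subsection{Characteristic zero}

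\begin{proof}[Proof of Theorem \ref{res} for $p=0$]
Work over $k(S)$. Let $W\to\tilde X$ be a birational morphism from a smooth projective variety which is an isomorphism over $T$, such that $f=(f_1,\dots,f_r)$ extends to a morphism $W\to(\pp^1)^r$.

The form $\Omega$ has simple poles along the normal crossing boundary of $\tilde X$. So every divisor of $W$ along which it has a pole is a log canonical place of that boundary, and defines the monomial valuation of some nonzero $w\in N$. The order of $f_i$ along this divisor is $-\varphi_i(w)$, which is negative for some $i$. Hence the generic fibre of $W\to(\pp^1)^r$ avoids the poles of $\Omega$.

This fibre is smooth and projective, and contains the generic $Z$ as a dense open subset. The form $df_1\wedge\dots\wedge df_r$ has no zero along it, so $\omega$ is regular on it. These properties spread out over a dense open subset of $\F$. Finally, a regular form on a smooth projective variety is everywhere regular.
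\end{proof}

\subsection{An identity for the Cartier operator}
Let $p>0$. For a perfect ring $\Lambda$, define an additive map $\psi:\Lambda[M]\to\Lambda[M]$ by
\[
\psi\Big(\sum_ma_mx^m\Big)=\sum_ma_{pm}^{1/p}x^m.
\]
It satisfies $\psi(y^pz)=y\psi(z)$. Let $k_0$ be the perfect closure of $k(S)$, and let $K$ be the perfect closure of $k_0(c_1,\dots,c_r)$, where the $c_i$ are indeterminates. On $K[M]$ put
\[
\psi_c(y)=\psi(P^{p-1}y),\qquad\text{so that}\qquad\psi_c^e(y)=\psi^e(P^{q-1}y)\ \text{ for }q=p^e.
\]
The ideal $\mathfrak a=(f_1-c_1,\dots,f_r-c_r)$ of $K[M]$ is stable under $\psi_c$, because $P^{p-1}(f_i-c_i)$ is divisible by $(f_i-c_i)^p$.

We have $(f_i-c_i)^{q-1}=\sum_{j=0}^{q-1}f_i^jc_i^{q-1-j}$. In multi-index notation this gives
\begin{equation}\label{expand}
\psi_c^e(y)=\sum_{\alpha\in\{0,\dots,q-1\}^r}\psi^e(f^\alpha y)\;c^{(q-1-\alpha)/q}\qquad\text{for }y\in k_0[M].
\end{equation}

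\begin{lemma}\label{hasse}
If $\Delta$ is canonical, then $h_e:=\psi_c^e(1)$ is a nonzero element of $K$ for every $e$.
\end{lemma}

\begin{proof}
Each $\Delta_i$ contains the origin, so the polynomials $f^\alpha$ in \eqref{expand} are supported in $(q-1)\Delta$. If $qm\in(q-1)\Delta$, then $m$ is interior to $\Delta$, so $m=0$. Hence every $\psi^e(f^\alpha)$ lies in $k_0$. It equals $1$ for $\alpha=0$, and the monomials in the $c_i^{1/q}$ are linearly independent over $k_0$.
\end{proof}

Let $a$ be a vertex of $\Delta$ and $\sigma$ its normal cone. Thus $\sigma^\vee$ is the cone generated by $\Delta-a$, and $\varphi(w)=-\langle a,w\rangle$ for $w\in\sigma$. Since the origin is interior to $\Delta$, the vector $-a$ is interior to $\sigma^\vee$. Put $R=K[\sigma^\vee\cap M]$.

\begin{proposition}\label{identity}
Assume that $\Delta$ is canonical. For every nonzero $\theta\in k_0[\sigma^\vee\cap M]$,
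\[
1\in\mathfrak A:=\mathfrak a+\sum_{e\geq0}\psi_c^e(\theta R).
\]
\end{proposition}

\begin{proof}
The set $\mathfrak A$ is a $K$-subspace of $K[M]$ stable under $\psi_c$.

\emph{Step 1: descent of $\mathfrak A$.} Each $\psi_c^e(\theta R)$ is an $R$-module. We have $R\subseteq x^aR$ and $P\in x^aR$, so
\[
\psi_c(x^aR)\subseteq\psi(x^{pa}R)=x^aR.
\]
Therefore $\sum_e\psi_c^e(\theta R)$ is a submodule of the Noetherian module $x^aR$, and it is finitely generated. Fix $q=p^e$ such that the coefficients of a finite set of generators lie in $K_e=k_0(c_1^{1/q},\dots,c_r^{1/q})$. Multiplying these generators and the $f_i-c_i$ by monomials, we see that $\mathfrak A$ is spanned over $K$ by elements of $K_e[M]$. Consequently, every $K_e$-linear map $\lambda:K\to K$, applied to the coefficients, sends $\mathfrak A$ into itself.

\emph{Step 2: an element with nonzero constant term.} Choose $w$ in the interior of $\sigma$ which attains its minimum on the support of $\theta$ at a single point $b$. On $\Delta$, the Newton polytope of $f_1\cdots f_r$, it attains its minimum only at $a$. For large $l$ we have $-la-b\in\sigma^\vee$. Put
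\[
y=\theta\,x^{-la-b}(f_1\cdots f_r)^l\in k_0[M].
\]
The term of $y$ of lowest $w$-weight is a nonzero constant. Hence $\psi^{e'}(y)=\gamma\in k_0^*$ for some large $e'$. Modulo $\mathfrak a$, the element $y$ is congruent to $\theta x^{-la-b}(c_1\cdots c_r)^l\in\theta R$. So $y\in\mathfrak A$, and therefore $\psi_c^{e+e'}(y)\in\mathfrak A$.

\emph{Step 3: extraction of a coefficient.} Put $q'=p^{e'}$. The monomials $c^{\beta/(qq')}$ with $\beta\in\{0,\dots,q'-1\}^r$ are linearly independent over $K_e$. Choose a $K_e$-linear map $\lambda:K\to K$ which sends the one with $\beta=(q'-1,\dots,q'-1)$ to $1$ and the others to $0$.

Expand $\psi_c^{e+e'}(y)$ by \eqref{expand} and apply $\lambda$. Only the terms with $\alpha=q'\alpha'$ survive, where $\alpha'\in\{0,\dots,q-1\}^r$. For these,
\[
qq'-1-\alpha=q'(q-1-\alpha')+(q'-1),\qquad
\psi^{e+e'}(f^{q'\alpha'}y)=\psi^e\big(f^{\alpha'}\psi^{e'}(y)\big).
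\]
Thus
\[
\lambda\big(\psi_c^{e+e'}(y)\big)=\gamma^{1/q}\sum_{\alpha'}\psi^e(f^{\alpha'})\,c^{(q-1-\alpha')/q}=\gamma^{1/q}h_e .
\]
This element belongs to $\mathfrak A$ by Steps 1 and 2, and it is a nonzero constant by Lemma \ref{hasse}.
\end{proof}

\subsection{Positive characteristic}
We recall the Cartier operator $C$ on rational top forms \cite[\S1.3]{BK}. In local coordinates $t_1,\dots,t_m$ on a smooth variety, write $\dlog t=\dlog t_1\wedge\dots\wedge\dlog t_m$. Then
\[
C\Big(\sum_{\alpha\in\{0,\dots,p-1\}^m}g_\alpha^p\,t^\alpha\dlog t\Big)=g_0\dlog t,
\]
and the result does not depend on the coordinates. This formula has two consequences. First, $C$ commutes with Poincar\'e residues. Second, if $v$ is a divisorial valuation and $A_v(\eta)=\operatorname{ord}_v(\eta)+1$, then
\begin{equation}\label{order}
A_v(C\eta)\geq A_v(\eta)/p.
\end{equation}
A form $\eta$ is regular along $v$ exactly when $A_v(\eta)>0$.

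\begin{proof}[Proof of Theorem \ref{res} for $p>0$]
Let $\Lambda\subset K$ be the perfect closure of the ring $k[S][c_1,\dots,c_r]$. A closed point of $\F$ gives a homomorphism $\Lambda\to k$, which commutes with $\psi$. We keep the notation $\psi_c$, $\mathfrak a$, $h_1$ after specializing. Note that $h_1\in\Lambda$, and that $h_1\neq0$ at a general point.

At such a point $Z$ is reduced. Indeed, if $y^p\in\mathfrak a$, then $h_1y=\psi_c(y^p)\in\mathfrak a$. So $Z$ is generically smooth of codimension $r$, and some $r\times r$ minor $J$ of the matrix $(x_j\partial f_i/\partial x_j)$ is a nonzero element of $k[S][M]$. Moreover $C(y\Omega/P)=\psi_c(y)\Omega/P$. Taking residues, we get
\begin{equation}\label{cartier}
C(y\omega)=\psi_c(y)\,\omega\quad\text{for }y\in k[M],\qquad\text{in particular}\quad C(\omega)=h_1\omega .
\end{equation}

For each vertex $a$ of $\Delta$, with normal cone $\sigma$, put $\theta=x^{-la}J$. We take $l$ so large that $x^a\theta$ is supported in $\sigma^\vee$. Apply Proposition \ref{identity} and clear denominators, using $u\psi_c^e(z)=\psi_c^e(u^{p^e}z)$. We obtain a finite identity
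\begin{equation}\label{cert}
u=\sum_e\psi_c^e(\theta y_e)+\sum_i(f_i-c_i)z_i,
\end{equation}
with $0\neq u\in\Lambda$, $y_e\in\Lambda[\sigma^\vee\cap M]$ and $z_i\in\Lambda[M]$. Now specialize to a general point of $\F$, at which $h_1$ and the finitely many elements $u$ do not vanish.

Let $v$ be a divisorial valuation of the function field of a component of $Z$. Define $w\in N$ by $\langle m,w\rangle=v(x^m)$, and choose a vertex $a$ whose normal cone $\sigma$ contains $w$. Then $v$ is nonnegative on $k[\sigma^\vee\cap M]$. There are two cases.

Suppose that $v(\theta)=0$. Since $\theta=x^{-a}\cdot x^a\theta$, we get $\varphi(w)=v(x^{-a})=0$, and so $w=0$. Then $v$ has a centre on $Z$, and $J$ does not vanish at its generic point. At that point $Z$ is smooth and $\omega$ is regular. Hence $\omega$ is regular along $v$.

Suppose that $v(\theta)>0$, allowing the value $\infty$. By \eqref{order} and \eqref{cartier} we have $A_v(\omega)\geq A_v(\omega)/p$, so $A_v(\omega)\geq0$. Hence the forms $\theta y_e\omega$ are regular along $v$. By \eqref{order}, so are the forms $C^e(\theta y_e\omega)$. By \eqref{cartier} and \eqref{cert} their sum is $u\omega$. So $\omega$ is regular along $v$ in this case too.
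\end{proof}

\section{Anticanonical complete intersections}\label{anti}

Let $\F$ be as in Theorem \ref{ci}. We put $Y_i=\dv(f_i-c_i)+B_i$ and $Y_I=\sum_{i\in I}Y_i$, so that $\Osh_X(-Y_I)\cong\Osh_X(-B_I)$. The \emph{Koszul complex} $\K$ has the term $\bigoplus_{|I|=j}\Osh_X(-Y_I)$ in degree $-j$, and its differentials are given by the inclusions, with the usual signs. Its cohomology sheaf in degree zero is $\Osh_Y$.

\subsection{Regularity of complete intersections}

\begin{proposition}\label{reg}
Assume that the origin is interior to $\Delta$. For a general member of $\F$, the complex $\K$ is a resolution of $\Osh_Y$, and $Z$ is dense in $Y$. If $Y$ is nonempty, then it is normal and Gorenstein of pure dimension $n$, its canonical sheaf is generated by $\omega$, and it has canonical singularities.
\end{proposition}

\begin{proof}
We first assume that $X$ is simplicial.

\emph{Step 1: a dimension count.} Let $\sigma$ be a maximal cone, with generators $n_1,\dots,n_d$. Let $M'\supseteq M$ be the lattice dual to $\bigoplus\zz n_j$. The ring $k[\sigma^\vee\cap M']=k[z_1,\dots,z_d]$ is graded by $M'/M$ and is finite over its part of degree zero, which is $\Osh(U_\sigma)$. Let $z^{B_i}$ be the product of the $z_j$ with $D_j\subseteq B_i$. Then
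\[
G_i=z^{B_i}(f_i-c_i)
\]
is a homogeneous polynomial, and $\K|_{U_\sigma}$ is the degree zero part of the Koszul complex of $G_1,\dots,G_r$.

For a nonempty $\tau\subseteq\{1,\dots,d\}$, let $O_\tau\subset\aa^d$ be the locus where $z_j=0$ exactly for $j\in\tau$. We claim that $\{G_1=\dots=G_r=0\}$ meets $O_\tau$ in dimension at most $n-1$.

Let $I$ be the set of $i$ such that $D_j\subseteq B_i$ for some $j\in\tau$. Then $|I|\leq|\tau|$. For $i\in I$ the restriction of $G_i$ to $O_\tau$ does not depend on $c$. Let $V\subseteq O_\tau$ be the common zero set of these restrictions. For $i\notin I$ the function $f_i$ is regular along $O_\tau$, and the equation $G_i=0$ reads $f_i=c_i$ there. For general $c$ the intersection is therefore empty or of dimension at most $\dim V-(r-|I|)$. If $|I|<|\tau|$, this is at most $n-1$.

If $|I|=|\tau|$, put $w=\sum_{j\in\tau}n_j$. Some $\varphi_i(w)$ is positive, and then $i\in I$ by \eqref{values} and convexity. So $f_i$ contains a monomial $x^m$ with $\langle m,w\rangle\leq-1$. There is exactly one $j\in\tau$ with $D_j\subseteq B_i$. For this $j$ we have $\langle m,n_j\rangle\geq-1$, while $\langle m,n_{j'}\rangle\geq0$ for the other $j'\in\tau$. So all these inequalities are equalities, and $z^{B_i}x^m$ involves no variable indexed by $\tau$. Hence $G_i$ is nonzero on $O_\tau$, and $\dim V\leq d-|\tau|-1$. This gives the bound $n-1$ again.

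The bound holds for a general point of $S$ and then a general $c$. As it is a constructible condition, it holds on a dense open subset of $\F$. This proves the claim.

\emph{Step 2: adjunction.} Inside the torus the zero set of the $G_i$ has dimension at most $n$. By Step 1, it is therefore a complete intersection in $\aa^d$, possibly empty, with no component outside the torus. Taking parts of degree zero, we find that $\K$ resolves $\Osh_Y$, that $Y$ is Cohen-Macaulay of pure dimension $n$, and that $Z$ is dense in $Y$. By Theorem \ref{res}, $Y$ is reduced.

The terms of $\K$ are maximal Cohen-Macaulay sheaves, being locally sums of direct summands of $k[z_1,\dots,z_d]$. Hence
\[
\omega_Y=\mathcal Ext^r(\Osh_Y,\omega_X)=\omega_X(Y_{[r]})\Big/\sum_i\omega_X(Y_{[r]}-Y_i).
\]
The divisor of $\Omega/P$ is $-Y_{[r]}$. So the numerator is $\Osh_X\cdot\Omega/P$, and the $i$-th term of the denominator is $\Osh_X(-Y_i)\cdot\Omega/P$. It follows that $\omega_Y=\Osh_Y\cdot\omega$.

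\emph{Step 3: normality.} Let $\nu:Y^\nu\to Y$ be the normalization and $\mathfrak c$ its conductor ideal. Duality gives $\nu_*\omega_{Y^\nu}=\mathfrak c\cdot\omega_Y$, as sheaves of rational forms. By Theorem \ref{res}, $\omega$ is a section of the left-hand side. Hence $\mathfrak c=\Osh_Y$ and $Y$ is normal. By the same theorem it has canonical singularities.

\emph{Step 4: arbitrary $X$.} Choose a projective toric birational morphism $\pi:X'\to X$, with $X'$ simplicial, which adds no rays \cite[Proposition 11.1.7]{CLS}. Let $Y'$ and $\K'$ be the scheme and the complex defined by the same equations on $X'$. By Lemma \ref{coh} and Step 2,
\[
R\pi_*\Osh_{Y'}=R\pi_*\K'=\K.
\]
The left-hand side lives in degrees $\geq0$ and the right-hand side in degrees $\leq0$. So both are quasi-isomorphic to $\Osh_Y$. In particular $\pi_*\Osh_{Y'}=\Osh_Y$, so $Y$ is normal and $Z$ is dense in it. By Grothendieck duality, the dualizing complex of $Y$ is $R\pi_*\omega_{Y'}[n]=\Osh_Y\cdot\omega\,[n]$. Thus $Y$ is Gorenstein, and Theorem \ref{res} again shows that its singularities are canonical.
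\end{proof}

\subsection{The Calabi-Yau condition}

\begin{proposition}\label{hodge}
Assume that the origin is interior to $\Delta$, and let $Y$ be general. If $(\Delta_i)$ is irreducible, then $Y$ is nonempty. Whenever $Y$ is nonempty, we have $\delta(I)\geq0$ for all $I$, and
\[
h^q(Y,\Osh_Y)=\#\{I\subseteq[r]:I\text{ splits and }\delta(I)=q\}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{coh}, the term of $\K$ indexed by $I$ has no hypercohomology unless $I$ splits. In that case its hypercohomology is one-dimensional and lies in degree $\delta(I)$. If the tuple is irreducible, the only contributions are those of $\emptyset$ in degree $0$ and of $[r]$ in degree $n\geq1$. No term can cancel the first one, so $H^0(Y,\Osh_Y)\neq0$.

Now let $Y$ be nonempty. Then so is $Z$, and $f:T\to\aa^r$ is dominant. The $f_i$ with $i\in I$ are thus algebraically independent. Their exponents lie in the linear span of $\Delta_I$, so $\delta(I)\geq0$. If $I'\subseteq I$ and $I'$ splits, it follows that
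\[
\delta(I)=\delta(I')+\delta(I\setminus I')\geq\delta(I').
\]

Build $\K$ by adding its terms one at a time, in an order compatible with inclusion of subsets. When a splitting set $I$ is added, the connecting homomorphism factors through the hypercohomology in degree $\delta(I)+1$ of the subcomplex indexed by the proper subsets of $I$. This group is zero by the last inequality. So all connecting homomorphisms vanish, and the formula follows.
\end{proof}

The converse statements rest on the following bound, which requires no generality.

\begin{proposition}\label{converse}
Let $g_1,\dots,g_r$ be Laurent polynomials with $g_i$ supported in $\Delta_i$. Assume that their zero scheme $Z\subset T$ is integral of dimension $n$ and carries a nonzero everywhere regular $n$-form. Then there is a subset $I$ with $\dim\Delta_I=n+|I|$ and $\ell^*(\Delta_I)>0$.
\end{proposition}

\begin{proof}
Let $\tilde\K$ be the Koszul complex of the sections $g_i$ of $\Osh_{\tilde X}(H_{\{i\}})$. It need not be exact. Let $\nu:V\to\tilde X$ be the normalization of the closure of $Z$. Dualize the morphism $\tilde\K\to\nu_*\Osh_V$, and use that $\omega_V$ is the lowest cohomology sheaf of the dualizing complex of $V$. This gives a morphism in the derived category
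\[
\nu_*\omega_V\longrightarrow\tilde\K^\vee\otimes\omega_{\tilde X}[r].
\]
It is an isomorphism over $T\setminus\operatorname{Sing}Z$. So it is injective on $H^0(V,\omega_V)$, which is nonzero by assumption.

The term of the target indexed by $I$ is $\Osh(K_{\tilde X}+H_I)$, placed in degree $|I|-r$. Hence $H^{r-|I|}(\tilde X,\Osh(K_{\tilde X}+H_I))\neq0$ for some $I$. This space is dual to $H^{n+|I|}(\tilde X,\Osh(-H_I))$, and we conclude by \eqref{van}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
In i), the assertions on the singularities and the canonical sheaf are Proposition \ref{reg}. If $p>0$, then by \eqref{cartier} the map $y\mapsto C(h_1^{-p}y\,\omega)/\omega$ is a Frobenius splitting of $Y$.

If the tuple is irreducible, then $Y$ is connected and has no intermediate cohomology, by Proposition \ref{hodge}. So it is a Calabi-Yau variety. Suppose instead that a nonempty proper subset $I$ splits and that $Y\neq\emptyset$. The numbers $\delta(I)$ and $\delta(I^c)$ are nonnegative and add up to $n$. If one of them is zero, then $h^0(Y,\Osh_Y)\geq2$. Otherwise $h^{\delta(I)}(Y,\Osh_Y)\neq0$, with $0<\delta(I)<n$. In both cases $Y$ is not a Calabi-Yau variety.

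In ii), a generator of the canonical sheaf of $Y$ is an everywhere regular form on $Z$. The subset given by Proposition \ref{converse} must be $[r]$. So $\Delta$ has dimension $d$ and has an interior lattice point. Since $\Delta\subseteq\Theta$, this point is the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
The first assertion is Theorem \ref{ci} for $r=1$ and $\F=\{f-c:c\in k\}$.

Conversely, let some $Y_c$ be a Calabi-Yau variety. It is not one of the $D_j$, since a projective toric variety of positive dimension has nontrivial canonical class. So it meets $T$. Apply Proposition \ref{converse} to the convex hull $\Delta_1\subseteq\Theta$ of the origin and the support of $f$. We find that the origin is interior to $\Delta_1$, and hence to the Newton polytope of $f$.
\end{proof}

\subsection{Examples}

\begin{example}[The constant term must vary]\label{dwork}
Let $p\geq3$, and consider in $\pp^{p-1}$ the hypersurfaces
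\[
a_1y_1^p+\dots+a_py_p^p=c\,y_1\cdots y_p,\qquad a_i\neq0.
\]
For $c=0$ we get a hyperplane with multiplicity $p$, however general the $a_i$ are. For general $c$ we get a Calabi-Yau variety, by Theorem \ref{hyp}. Every member is degenerate, since it meets the coordinate hyperplanes in nonreduced schemes.
\end{example}

\begin{example}[Singular points in the torus]\label{octa}
Let $M=\zz^3+\zz(\frac12,\frac12,\frac12)$, and let $\Delta$ be the octahedron with vertices $\pm e_1,\pm e_2,\pm e_3$. Its only other lattice point is the origin. It lies in the anticanonical polytope of the toric variety defined by the cones over the faces of the convex hull of the vectors $\pm e_i^*\pm e_j^*$, $i\neq j$.

The torus $T$ is the double cover $t^2=x_1x_2x_3$ of $(k^*)^3$. Every hypersurface with Newton polytope $\Delta$ has an equation $u_1+u_2+u_3=c$, where $u_i=a_ix_i+b_ix_i^{-1}$. If $p=2$, then $du_i=u_i\dlog x_i$ and $\dlog x_3=\dlog x_1+\dlog x_2$, so
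\[
d(u_1+u_2+u_3)=(u_1+u_3)\dlog x_1+(u_2+u_3)\dlog x_2 .
\]
Thus every member of the complete family is singular at the points of $T$ where $u_1=u_2=u_3=c$. By Theorem \ref{ci}, the general member is nevertheless a Calabi-Yau surface.
\end{example}

\begin{example}[Failure of strong $F$-regularity]\label{nonFreg}
Let $p=2$, and consider the quartic surfaces
\[
w^2z^2+wx^2y+wxy^2+x^4+y^4+z^4=c\,xyzw .
\]
The exponents on the left span the hyperplane of degree $4$ affinely. With weights $\frac14,\frac14,\frac14,\frac1{16},\frac1{16},\frac18$, their barycentre is $(1,1,1,1)$. So Theorem \ref{hyp} applies. In the chart $w=1$, the equation $g$ satisfies $(x,y,z)\,g\subseteq(x^2,y^2,z^2)$. By Fedder's lemma \cite{Fe}, every $p^{-e}$-linear map on the local ring at the origin preserves the maximal ideal. Hence no member is strongly $F$-regular.
\end{example}

\begin{example}[A linear cone]
Let $X=\pp(1,1,1,1,1,6)$, with $B_1=\{y_5=0\}$ and $B_2=\{y_0\cdots y_4=0\}$. The general complete intersection is given by $y_5=g_6(y_0,\dots,y_4)$ and $g_5(y_0,\dots,y_4)=0$. It is isomorphic to a smooth quintic threefold. However, $\Delta$ lies between two adjacent lattice hyperplanes and has no interior lattice point. Here $\dim\Delta_2=4=n+1$, so the assumption in Theorem \ref{ci}\,ii) cannot be dropped.
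\end{example}

\section{A duality between families of Calabi-Yau complete intersections}\label{duality}

The inequalities in the next definition are those of Borisov's duality of nef partitions, see \cite{BB}.

\begin{definition}
A \emph{good pair of length $r$} consists of lattice polytopes $\Delta_1,\dots,\Delta_r\subset M_\rr$ and $\nabla_1,\dots,\nabla_r\subset N_\rr$, all containing the origin, such that the origin is interior to both $\sum_i\Delta_i$ and $\sum_j\nabla_j$, and
\[
\langle\Delta_i,\nabla_i\rangle\geq-1,\qquad\langle\Delta_i,\nabla_j\rangle\geq0\quad\text{for }i\neq j.
\]
\end{definition}

For $r=1$ these are the good pairs $(\Delta_1,\nabla_1^*)$ of \cite{ACG}. The good pairs of generalized nef partitions of \cite{ACG26} give further examples, with $\nabla_j$ the convex hull of the origin and the $j$-th part of the partition of the rays. We impose no nefness condition.

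Let $X_\nabla$ be the $\qq$-Fano toric variety defined by the cones over the faces of the convex hull of $\nabla_1\cup\dots\cup\nabla_r$. A nonzero lattice point $v\in\nabla_j$ satisfies $\varphi_j(v)=1$ and $\varphi_i(v)=0$ for $i\neq j$. So it is primitive and lies in no other $\nabla_i$. This gives a partition $\partial X_\nabla=B_1+\dots+B_r$, with $\Delta_i$ contained in the polytope of $B_i$. Let $\F_{\Delta,\nabla}$ be the family of all tuples whose $i$-th entry is supported in $\Delta_i$. Exchanging $M$ and $N$ gives the dual family $\F_{\nabla,\Delta}$ on $X_\Delta$.

\begin{corollary}
Consider a good pair of length $r<d$, over an algebraically closed field of any characteristic. The following are equivalent:
\begin{enumerate}[i)]
\item the tuple $(\Delta_i)$ is irreducible;
\item the general member of $\F_{\Delta,\nabla}$ defines a Calabi-Yau variety of dimension $d-r$;
\item the general member of $\F_{\nabla,\Delta}$ defines a Calabi-Yau variety of dimension $d-r$.
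\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{ci} and symmetry, it suffices to show that a set $I$ which splits for $(\Delta_i)$ also splits for $(\nabla_j)$. The origin lies in the relative interior of $\Delta_I$, and $\langle\Delta_I,\nabla_{I^c}\rangle\geq0$. So $\nabla_{I^c}$ is orthogonal to $\Delta_I$. In the same way, $\nabla_I$ is orthogonal to $\Delta_{I^c}$. Hence $\dim\nabla_I+\dim\nabla_{I^c}\leq d$. Equality holds because $\sum_j\nabla_j$ has dimension $d$.
\end{proof}

\section{About the exceptional fibres}\label{exceptional}

In the first case of Theorem \ref{hyp}, the number of $c$ for which $Y_c$ is not a Calabi-Yau variety is bounded in terms of $X$ and $k$ alone. Indeed, let $S$ be an irreducible closed set of polynomials supported in $\Theta$ with constant term $1$, some of which have the origin in the interior of their Newton polytope. Theorem \ref{ci} bounds this number on a dense open subset of $S$, and Noetherian induction gives the claim. The argument is not effective, since Step 1 of Proposition \ref{identity} gives no control on $e$. We leave the following open.

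\medskip
\noindent\emph{Question.} Is there an explicit bound for the number of exceptional fibres, depending only on the Newton polytope of $f$ and not on the characteristic?

\begin{thebibliography}{99}

\bibitem{ACG} M. Artebani, P. Comparin, R. Guilbot, \emph{Families of Calabi-Yau hypersurfaces in $\qq$-Fano toric varieties}, J. Math. Pures Appl. 106 (2016), 319--341; arXiv:1501.05681.

\bibitem{ACG26} M. Artebani, P. Comparin, R. Guilbot, \emph{Calabi-Yau complete intersections associated to good pairs of generalized nef partitions}, arXiv:2602.14851.

\bibitem{Ba94} V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi-Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994), 493--535.

\bibitem{Ba17} V. Batyrev, \emph{The stringy Euler number of Calabi-Yau hypersurfaces in toric varieties and the Mavlyutov duality}, arXiv:1707.02602.

\bibitem{Ba23} V. Batyrev, \emph{Canonical models of toric hypersurfaces}, Algebr. Geom. 10 (2023); arXiv:2008.05814.

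\bibitem{BB} V. Batyrev, L. Borisov, \emph{On Calabi-Yau complete intersections in toric varieties}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 39--65.

\bibitem{BV} F. Beukers, M. Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. (2021), 8807--8844.

\bibitem{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{CLS} D. Cox, J. Little, H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{Fe} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983), 461--480.

\bibitem{Kh} A. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem{Mu} M. Musta\c t\u a, \emph{Vanishing theorems on toric varieties}, Tohoku Math. J. 54 (2002), 451--470.

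\bibitem{PSZ} Zs. Patakfalvi, K. Schwede, W. Zhang, \emph{$F$-singularities in families}, Algebr. Geom. 5 (2018), 264--327.

\bibitem{PZ} Zs. Patakfalvi, M. Zdanowicz, \emph{On the Beauville-Bogomolov decomposition in characteristic $p\geq0$}, arXiv:1912.12742.

\bibitem{Pr} V. Przyjalkowski, \emph{Calabi-Yau compactifications of toric Landau-Ginzburg models for smooth Fano threefolds}, Sb. Math. 208 (2017), 992--1013.

\end{thebibliography}

\end{document}
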